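\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\End}{\mathop{\mathcal End}}

\begin{document}

\title{Nef line bundles on threefolds with nef anticanonical class over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective threefold over $\bar\FF_p$, $p\ge 5$, whose anticanonical class is nef and not numerically trivial. We prove that every nef line bundle on $X$ is semiample. In particular $-K_X$ is semiample, and if $X$ has trivial Albanese variety we prove this for all $p$. Both statements fail over every other algebraically closed field.

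One step of the proof is a semiampleness criterion, valid in all dimensions, in terms of the first cohomology of negative powers of a nef line bundle.
\end{abstract}

\section*{Introduction}

Keel asked whether nef line bundles on smooth projective surfaces over $\bar\FF_p$ are always semiample. Totaro \cite{To} showed that they are not. Langer \cite{La} then showed that on Totaro's surfaces, and on threefolds built from them, the cohomology of a nef line bundle can survive on all finite covers. By Bhatt's theorem \cite{Bh} this cannot happen for semiample line bundles. It remains to find the varieties on which working over a finite field does force nef line bundles to be semiample.

In dimension two the main positive result goes back to Ma\c{s}ek \cite{Ma} and Totaro \cite{To}; see \cite{MNW} for its general form. It says in particular that all nef line bundles on a surface over $\bar\FF_p$ with nef anticanonical class are semiample. In this paper we prove the three-dimensional statement. \emph{If $X$ is a smooth projective threefold over $\bar\FF_p$, $p\ge5$, and $-K_X$ is nef and not numerically trivial, then every nef line bundle on $X$ is semiample} (Theorem \ref{all}). The essential case is that of $-K_X$ itself (Theorem \ref{anti}). For threefolds with trivial Albanese variety, such as rational ones, we settle this case in every characteristic.

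The base point free theorems for threefolds \cite{Ke, BW, HW} cover a nef line bundle $M$ on such an $X$ when $M-K_X$ is big. Log abundance \cite{BWX, OA} covers nef log canonical divisors of log canonical pairs. Beyond these cases the statement depends on the ground field. Over the complex numbers a nef anticanonical bundle need not be semiample, or even numerically equivalent to a semiample one; see \cite{BP} for threefolds. In positive characteristic, varieties with nef anticanonical class have been studied through their Albanese morphisms \cite{PZ, EP, FZ}, which say nothing about rational threefolds.

In numerical dimension one we use the following criterion (Theorem \ref{growth}): a nef line bundle $L$ with $\nu(L)=1$ on a smooth projective variety over $\bar\FF_p$ is semiample as soon as $h^1(L^{-m})$ grows linearly. The first half of its proof adapts the rank two bundle argument of \cite[Section 5]{La}. The second half is a count of functions on thickenings of a divisor, in the spirit of \cite{Mu, Ma, To}. Negative powers of nef line bundles are also the subject of the recent paper \cite{Du}, and we claim no priority for the criterion by itself. In numerical dimension two we study the generic member of a pencil of surfaces. This surface is not defined over a finite field, but nefness on the threefold makes the relevant line bundles on its curves torsion.

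We do not treat the case $K_X\equiv0$. Nor do we settle Keel's question, recalled in \cite{La}, whether strictly nef line bundles on arbitrary smooth surfaces over $\bar\FF_p$ are ample.

\medskip

Section 1 collects the results that we quote. Section 2 contains the criterion in numerical dimension one. Sections 3 and 4 deal with surfaces and with threefolds swept out by curves of degree zero. In Section 5 we prove that $-K_X$ is semiample, and in Section 6 we pass to arbitrary nef line bundles.

\section{Preliminaries}

Throughout, $k=\bar\FF_p$, and varieties are defined over $k$ unless stated otherwise. We use additive and multiplicative notation for line bundles interchangeably. Numerical equivalence is denoted by $\equiv$, the Iitaka dimension by $\kappa$, and the numerical dimension of a nef line bundle by $\nu$. The word \emph{proportional} refers to numerical classes. We use the following known facts.

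\begin{enumerate}
\item[(A)] A numerically trivial line bundle on a projective $k$-scheme is torsion \cite{Ke}. So over $k$ semiampleness depends only on the numerical class. Semiampleness and the Iitaka dimension of a line bundle on a normal projective variety can be tested after pulling back by a surjective morphism from a projective variety.

\item[(B)] (Artin; see \cite{Ke, To}) A nef and big line bundle on a smooth projective surface over $k$ is semiample.

\item[(C)] Let $M$ be a nef line bundle on a smooth projective threefold $X$ over $k$, with $M-K_X$ nef and big. Then $M$ is semiample if $M$ is big \cite[Theorem 0.5]{Ke}, or if $p\ge5$ \cite{BW, HW}.

\item[(D)] Let $X$ be smooth projective of dimension $n$ over $k$, and let $A$ be ample. A strongly $A$-semistable vector bundle with $c_1\equiv0$ and (if $n\ge2$) $c_2A^{n-2}=0$ becomes trivial on a finite cover of $X$. Indeed, its Frobenius pull backs form a bounded family \cite{La04} defined over one finite field. So two of them are isomorphic, and \cite{LS} applies.

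\item[(E)] (Fujita \cite[Theorems 1 and 10]{Fu}) Let $G$ be a coherent sheaf and $A$ an ample line bundle on a projective scheme. There is $j>0$ such that $H^i(G\otimes A^j\otimes N)=0$ for all $i>0$ and all nef line bundles $N$. If $L$ is nef and big on a normal projective surface, then $H^1(L^{-m})=0$ for $m\gg0$.

\item[(F)] (See \cite[Theorem 1.1]{PW}.) Let $p\ge5$, and let $f:X\to Y$ be a morphism from a smooth projective threefold onto a normal surface with $f_*\cO_X=\cO_Y$. If $K_X$ has degree $\le0$ on the generic fibre, then this fibre is smooth.
\end{enumerate}

Let $X$ be smooth projective of dimension $n\ge2$ over an algebraically closed field. We fix an ample divisor $A$ and write $\langle D,E\rangle=D\cdot E\cdot A^{n-2}$. By the Hodge index theorem this form is nondegenerate on numerical classes and has exactly one positive eigenvalue. In particular:
\begin{equation}\label{hodge}
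\begin{array}{c}
\text{if $L$ is nef, $\nu(L)=1$, $\langle L,D\rangle=0$ and $\langle D,D\rangle\ge0$,}\\
\text{then $D$ is proportional to $L$.}
\end{array}
\end{equation}

\begin{Lemma}\label{pencil}
Let $L$ be a nef line bundle with $\nu(L)=1$ and $\kappa(L)\ge1$ on such an $X$. Then $L$ is proportional to a nonzero base point free divisor. If the ground field is $k$, then $L$ is semiample.
\end{Lemma}

\begin{proof}
Let $M\neq 0$ be the moving part of some $|mL|$, and take $M_1,M_2\in|M|$ without common components. Then $\langle L,M\rangle=0$ and $\langle M_1,M_2\rangle\ge0$. By (\ref{hodge}), $M$ is proportional to $L$. Hence $\langle M_1,M_2\rangle=0$, so $M_1\cap M_2=\emptyset$. The last assertion follows from (A).
\end{proof}

\section{A criterion in numerical dimension one}

\begin{Theorem}\label{growth}
Let $X$ be a smooth projective variety of dimension $n\ge2$ over $k$, and let $L$ be a nef line bundle with $\nu(L)=1$.
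\begin{enumerate}
\item If $H^1(X,L^{-m})\ne0$ for infinitely many $m>0$, then $\kappa(L)\ge0$.
\item If there is $c>0$ such that $h^1(X,L^{-m})\ge cm$ for all large multiples $m$ of some positive integer, then $L$ is semiample.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $F$ be the absolute Frobenius morphism. The sheaf $F_*\cO_X/\cO_X$ embeds in $F_*\Omega_X$, and $H^0(\Omega_X\otimes L^{-pm})=0$ for $m\gg0$ because $L\cdot A^{n-1}>0$. So $F^*:H^1(L^{-m})\to H^1(L^{-pm})$ is injective for $m\gg0$. Hence for some $m>0$ there is an extension
$$0\to\cO_X\to E\to L^m\to0$$
none of whose Frobenius pull backs splits.

Suppose that $E$ is strongly $A$-semistable. Then so is $\End E$ (see \cite{La04}), and $c_2(\End E)A^{n-2}=-m^2\langle L,L\rangle=0$. By (D), $\End E$ is trivial on a finite cover. Its quotient $L^m$ is globally generated on this cover, so $L$ is semiample.

Otherwise, after a Frobenius pull back, $E$ contains a saturated invertible subsheaf $G$ with $(2G-mL)\cdot A^{n-1}>0$. This subsheaf does not lie in $\cO_X$ and does not split the extension. So $G=L^m(-Z)$ for an effective divisor $Z\ne0$. We have $E/G\simeq I_W(Z)$ with $W$ of codimension $\ge2$. Since $c_2(E)=0$, we get $\langle mL-Z,Z\rangle\le0$, that is,
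$$\langle Z,Z\rangle\ge m\langle L,Z\rangle\ge0.$$
The class $N=mL-2Z$ therefore satisfies $\langle N,N\rangle\ge0$ and $\langle N,A\rangle>0$. By the Hodge index theorem $0\le\langle L,N\rangle=-2\langle L,Z\rangle$. Thus $\langle L,Z\rangle=0$, and $Z$ is proportional to $L$ by (\ref{hodge}). By (A) we have $\kappa(L)\ge0$.

\smallskip

(2) By (1) there are nonzero effective divisors proportional to $L$. Let $D$ be one with $D\cdot A^{n-1}$ minimal. Every component $D'$ of $D$ satisfies $\langle L,D'\rangle=0$. As $L$ is nef, it follows that $\cO_D(D)$ is numerically trivial.

We claim that a nonzero section $s$ of $\cO_D(jD)$, $j\in\mathbb Z$, vanishes nowhere. The argument is Mumford's \cite{Mu}. Write $D=D_1+D_2$, where $D_1$ is the largest subdivisor on which $s$ vanishes. Then $D_2\ne0$. The section $s$ comes from a section of $\cO_{D_2}(jD-D_1)$ that generates this sheaf at every generic point of $D_2$. Hence
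$$\langle D_1,D_1\rangle=-\langle D_1,D_2\rangle\ge0.$$
By (\ref{hodge}), $D_1$ is proportional to $L$, so $D_1=0$ by minimality. Thus on each reduced component of $D$ our $s$ is a nonzero section of a numerically trivial line bundle, and the claim follows. In particular $h^0(\cO_D(jD))\le1$.

By (A), $L$ and $\cO_X(D)$ have isomorphic positive powers. After changing $c$, we can assume that $L=\cO_X(D)$. Put $h=h^1(\cO_X)$. For $m$ as in the hypothesis, the sequence $0\to\cO_X(-mD)\to\cO_X\to\cO_{mD}\to0$ gives
\begin{equation}\label{functions}
h^0(\cO_{mD})\ge cm-h.
\end{equation}
Filter $H^0(\cO_{mD})$ by the subspaces $V^j=H^0(\cO_{(m-j)D}(-jD))$, $0\le j\le m$. The quotient $V^j/V^{j+1}$ embeds in $H^0(\cO_D(-jD))$, so it has dimension at most $1$. Call $j$ a \emph{jump} if this quotient is nonzero. If $j$ is a jump, then by the claim $L^j$ is trivial on $(m-j)D$.

For large $m$, (\ref{functions}) gives at least $cm/3$ jumps $j\le(1-c/2)m$. Two of them differ by some $\delta$ with $0<\delta\le4/c$. Then $L^\delta$ is trivial on $\lfloor cm/2\rfloor D$. Put $d=\lfloor4/c\rfloor!$ and let $m$ grow. We conclude that $L^d$ is trivial on $rD$ for \emph{every} $r>0$.

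Now take $m$ as in the hypothesis and divisible by $d$. Then $\cO_{mD}(mD)\simeq\cO_{mD}$. The sequence $0\to\cO_X\to L^m\to\cO_{mD}(mD)\to0$ and (\ref{functions}) give $h^0(L^m)\ge cm-2h$. So $L$ is semiample by Lemma \ref{pencil}.
\end{proof}

\section{Two lemmas on surfaces}

In this section $S$ is a smooth projective surface over an arbitrary algebraically closed field of characteristic $p$, and $M$ is a nef line bundle on $S$.

\begin{Lemma}\label{ruled}
Let $S\to B$ be a morphism onto a smooth curve with general fibre $\PP^1$, on which $M$ has degree $d>0$. Then
$$K_{S/B}\cdot M+M^2/d\ge0.$$
If equality holds, then $M$ is pulled back by a birational $B$-morphism from $S$ to a $\PP^1$-bundle over $B$.
\end{Lemma}

\begin{proof}
On a $\PP^1$-bundle the left hand side vanishes. Let $E$ be a $(-1)$-curve in a fibre and put $a=M\cdot E$, so that $0\le a\le d$. Contracting $E$ and pushing $M$ forward preserves nefness and lowers the left hand side by $a-a^2/d\ge0$. This proves the inequality.

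In case of equality we have $a\in\{0,d\}$ for every such $E$. If $a=d$, then $E$ has multiplicity one in its fibre. This fibre then contains another $(-1)$-curve, on which $M$ has degree $0$. So we reach a $\PP^1$-bundle by contracting only curves of degree $0$.
\end{proof}

The next lemma is a form of the theorem of Ma\c{s}ek and Totaro in which a torsion hypothesis replaces the assumption on the field. Over $k$ this hypothesis holds by (A).

\begin{Lemma}\label{surface}
Assume that $M^2=0$ and $K_S\cdot M\le0$. Assume also that $M$ is torsion on every connected reduced curve on which it is numerically trivial. Then either $M\equiv0$, or $M$ is proportional to a nonzero base point free divisor.
\end{Lemma}

\begin{proof}
Suppose that $M\not\equiv0$. Then $h^2(M^m)=0$ for $m\gg0$. By Lemma \ref{pencil} we are done if $\kappa(M)\ge1$, and by Riemann--Roch this holds if $K_S\cdot M<0$. So let $K_S\cdot M=0$.

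Suppose that $\chi(\cO_S)>0$. Choose $D\in|mM|$ with $m$ large. Then $h^0(jD)=\chi(\cO_S)+h^1(jD)$ for all $j\ge1$. If $\kappa(M)=0$, it follows that $h^1(jD)=0$ for all $j\ge1$. The kernel of $\mathrm{Pic}\,D\to\mathrm{Pic}\,D_{\rm red}$ is killed by a power of $p$, so $\cO_D(jD)$ is trivial for some $j\ge2$. A trivializing section lifts to $S$. Hence $h^0(jD)\ge2$, a contradiction.

Suppose that $\chi(\cO_S)\le0$ and that $S$ is not birationally ruled. As $K_S\cdot M=0$, the bundle $M$ descends to the minimal model, so we can assume that $K_S$ is nef. If $K_S\not\equiv0$, then $M$ is proportional to the semiample divisor $K_S$ by (\ref{hodge}). If $K_S\equiv0$, then by \cite{BM} either $S$ is abelian, or $S$ has Picard number $2$ and two different fibrations. In both cases a nef class of square zero is proportional to the fibre of a fibration.

Finally, suppose that $S$ is birationally ruled over a curve $B$ of genus $g\ge1$. If $M$ has degree $0$ on the fibres, it is proportional to a fibre. Otherwise Lemma \ref{ruled} and $K_S\cdot M=0$ show that $g=1$, and that we can assume $S=\PP(E)$. The bundle $E$ is strongly semistable, because $M$ is nef and $M^2=0$.

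After an isogeny of $B$ and a twist, $E$ is an extension of two line bundles $N_1,N_2$ of degree $0$ \cite{At}. Multiplication by $p$ on $B$ kills $H^1(\cO_B)$, so after another isogeny $E=N_1\oplus N_2$. The pull back of $M$ has degree $0$ on the two corresponding sections, hence it is torsion on both. Comparing these two restrictions, we see that $N_1\otimes N_2^{-1}$ is torsion. A further isogeny makes the surface a product, on which the pull back of $M$ is semiample. Thus $\kappa(M)=1$.
\end{proof}

\section{Threefolds covered by curves of degree zero}

We start with a standard descent lemma, in the form in which we need it.

\begin{Lemma}\label{descent}
Let $h:W\to T$ be a surjective morphism from a projective $k$-scheme to a smooth projective curve or surface. Assume that all fibres are connected of dimension $\le1$. Let $N$ be a nef line bundle on $W$ that has degree $0$ on all curves contracted by $h$. Then $N\equiv h^*D$ for a nef $\QQ$-divisor $D$ on $T$.
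\end{Lemma}

\begin{proof}
Let $\Gamma\subset T$ be an irreducible curve. We claim that the number
$$c_\Gamma=(N\cdot C)/\deg(C/\Gamma)$$
is the same for all irreducible curves $C\subset W$ mapping onto $\Gamma$.

Given two such curves, take a finite morphism $B\to\Gamma$ from a smooth curve that factors through both. They define two sections of $W\times_TB\to B$. The fibres are connected. So after enlarging $B$ we can join these sections by a chain of sections in which consecutive members lie on a common irreducible surface. On a resolution of such a surface $N$ is nef and orthogonal to the fibres over $B$, so it is proportional to a fibre. Hence $N$ has the same degree on all sections of the chain. This proves the claim.

If $T$ is a curve, we are done. If $T$ is a surface, take an irreducible surface $H\subset W$ mapping onto $T$, with degree $d$, and put $D=\frac1d h_*(N\cdot H)$. By the claim and the projection formula, $D\cdot\Gamma=c_\Gamma$ for all $\Gamma$. So $D$ is nef and $N\equiv h^*D$.
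\end{proof}

\begin{Corollary}\label{covered}
Let $X$ be a smooth projective threefold and $M$ a nef line bundle with $\nu(M)=2$. Suppose that for some algebraically closed field $K\supset k$ there is an integral curve $C\subset X_K$ with $M\cdot C=0$ whose image in $X$ contains the generic point. Then $M$ is semiample.
\end{Corollary}

\begin{proof}
Let $T_0$ be the closure of the point defined by $C$ in the Hilbert scheme of $X$. The universal family over $T_0$ is irreducible and maps onto $X$. Its fibres are connected curves on which $M$ is numerically trivial.

The curves through any given point of $X$ form a closed subset of $T_0$ of codimension $\le2$. Hence the family still covers $X$ after restriction to a general complete intersection surface in $T_0$. Let $T$ be a resolution of this surface, $h:W\to T$ the induced family, and $g:W\to X$ the evaluation map.

By Lemma \ref{descent}, $g^*M\equiv h^*D$ with $D$ nef. Since $\nu(M)=2$, we have $D^2>0$. So $D$ is semiample by (B), and $M$ is semiample by (A).
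\end{proof}

In the rest of this section $X$ is a smooth projective threefold over $k$ with $-K_X$ nef.

\begin{Proposition}\label{two}
Let $M$ be a nef line bundle on $X$ with $\nu(M)=2$. Suppose that $X$ carries a pencil without fixed components whose members have intersection number $0$ with $M^2$. Then $M$ is semiample. In particular, $M$ is semiample if $\kappa(M)\ge1$.
\end{Proposition}

\begin{proof}
Let $K$ be an algebraic closure of $k(t)$. Let $S_1\subset X_K$ be a reduced irreducible component of the geometric generic member of the pencil. It dominates $X$, and $M^2\cdot S_1=0$.

The form $(D,E)\mapsto M\cdot D\cdot E$ has at most one positive eigenvalue. The class $M$ is isotropic for this form, and it is not in the radical because $\nu(M)=2$. So the form is negative semidefinite on the orthogonal complement of $M$. In particular $M\cdot S_1^2\le0$.

Let $S$ be the minimal resolution of the normalization of $S_1$. By adjunction $(K_X+S_1)|_S-K_S$ is effective. Therefore $(M|_S)^2=0$ and
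$$K_S\cdot M\le(K_X+S_1)\cdot S_1\cdot M\le0.$$

We check the torsion hypothesis of Lemma \ref{surface}. Let $C\subset S$ be a connected reduced curve on which $M$ is numerically trivial. The curve $C$ and its map to $X$ are defined over the function field of a smooth projective curve $T$ over $k$. Taking the closure of the graph of this map, we get a flat projective family $W\to T$ with geometric generic fibre $C$, together with a morphism $W\to X$. All fibres of $W\to T$ are connected. The pull back of $M$ to $W$ is nef, so it is numerically trivial on all of them. By Lemma \ref{descent} and (A), a power of this pull back comes from $T$. Hence $M|_C$ is torsion.

By Lemma \ref{surface}, a curve of $M$-degree $0$ passes through the geometric generic point of $S$. So $M$ is semiample by Corollary \ref{covered}.

If $\kappa(M)\ge1$, take a general pencil in the moving part of some $|mM|$. It satisfies the hypothesis because $M$ is nef and $M^3=0$.
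\end{proof}

We will twice use the following construction. Let $f:X\to Y$ be a morphism onto a normal projective surface, with $f_*\cO_X=\cO_Y$ and with smooth generic fibre. Let $B$ be a general member of a very ample linear system on $Y$. Then $B$ is a smooth curve in the smooth locus of $Y$, the morphism $f$ is flat near $B$, and $S=f^{-1}(B)$ is an integral surface. Let $\tilde S$ be the minimal resolution of the normalization of $S$. Adjunction on $X$ and on $Y$ gives
\begin{equation}\label{slice}
K_{\tilde S/B}+V\equiv K_X|_{\tilde S}-(K_Y\cdot B)\,\Phi .
\end{equation}
Here $\Phi$ is a fibre of $\tilde S\to B$, and $V$ is an effective divisor that contains every curve mapping onto a curve in the singular locus of $S$.

\begin{Proposition}\label{elliptic}
Assume that $p\ge5$. Let $N$ be a semiample line bundle on $X$ such that $\nu(N)=2$ and $N+K_X$ is nef. Then every nef line bundle $M$ with $N-M$ nef is semiample.
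\end{Proposition}

\begin{proof}
Let $f:X\to Y$ be the fibration onto a normal surface defined by $N$. Both $M$ and $K_X$ have degree $0$ on all curves contracted by $f$. By (F) the generic fibre is a smooth curve of genus one.

By the canonical bundle formula \cite{BM}, the divisor $K_{\tilde S/B}$ in (\ref{slice}) is pseudo-effective. Intersecting (\ref{slice}) with an ample divisor and using that $-K_X$ is nef, we get
\begin{equation}\label{negative}
K_Y\cdot B\le0\quad\text{for every very ample divisor $B$ on $Y$.}
\end{equation}

Choose a resolution $\mu:Y'\to Y$ such that the main component $X'$ of $X\times_YY'$ is flat over $Y'$. By Lemma \ref{descent}, the pull back of $M$ to $X'$ is numerically the pull back of a nef $\QQ$-divisor $D$ on $Y'$. A curve in $X'$ lying over a $\mu$-exceptional curve maps into a fibre of $f$. So $D$ has degree $0$ on the $\mu$-exceptional curves.

Let $H$ be ample on $Y$ and let $\varepsilon>0$ be rational. By (B), $D+\varepsilon\mu^*H$ is semiample. It has degree $0$ exactly on the $\mu$-exceptional curves, so some multiple of it is the pull back of a very ample divisor on $Y$. Applying (\ref{negative}) and letting $\varepsilon\to0$, we get $K_{Y'}\cdot D\le0$.

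Hence $D$ is semiample, by (B) if $D^2>0$ and by Lemma \ref{surface} if $D^2=0$. By (A), $M$ is semiample.
\end{proof}

\section{The anticanonical bundle}

\begin{Theorem}\label{anti}
Let $X$ be a smooth projective threefold over $\bar\FF_p$ with $-K_X$ nef. Assume that $p\ge5$, or that $\chi(\cO_X)>0$, or that the Albanese variety of $X$ is trivial. Then $-K_X$ is semiample.
\end{Theorem}

Put $L=\cO_X(-K_X)$. If $\nu(L)=0$ or $\nu(L)=3$, the theorem follows from (A) or (C). So throughout this section we assume that $\nu(L)\in\{1,2\}$. We treat three situations.

\begin{Lemma}\label{chi}
If $\chi(\cO_X)>0$, then $L$ is semiample.
\end{Lemma}

\begin{proof}
Since $K_X^3=0$, Riemann--Roch gives $\chi(L^m)=(2m+1)\chi(\cO_X)$. By Serre duality,
$$h^0(L^m)+h^1(L^{-m-1})\ge2m+1\quad\text{for all }m\ge0.$$
If $\kappa(L)\ge1$, we conclude by Lemma \ref{pencil} or Proposition \ref{two}. Otherwise $h^1(L^{-m-1})\ge2m$ for all $m$. If $\nu(L)=1$, Theorem \ref{growth} applies.

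If $\nu(L)=2$, this growth is impossible. Indeed, by (E) and duality there is a smooth very ample surface $H\subset X$ with $H^1(L^{-m}(-H))=0$ for all $m\ge0$. So $H^1(X,L^{-m})$ embeds in $H^1(H,L^{-m})$. The latter group vanishes for $m\gg0$, because $L|_H$ is nef and big.
\end{proof}

The use of flat direct images in the next proof is modelled on \cite{PZ, EP}.

\begin{Lemma}\label{curve}
Let $p\ge5$, and let $f:X\to B$ be a morphism onto a smooth curve of genus $g\ge1$ with $f_*\cO_X=\cO_B$. Then $L$ is semiample.
\end{Lemma}

\begin{proof}
Let $X_b$ be a fibre of $f$, and put $N=L+X_b$.

Suppose first that $L^2\cdot X_b=0$. Then $N^3=N^2\cdot X_b=0$. If $\nu(N)=1$, then $L$ is proportional to $X_b$ by (\ref{hodge}), and we are done. If $\nu(N)=2$, then $N$ is semiample by Proposition \ref{two}, applied to a pencil pulled back from $B$. So $L$ is semiample by Proposition \ref{elliptic}.

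From now on let $L^2\cdot X_b>0$. Then $\nu(L)=2$, and by Proposition \ref{two} it suffices to show that $\kappa(L)\ge1$. The bundle $N$ is nef and big, so by (C) it defines a birational morphism $\pi:X\to X'$ onto a normal variety. The morphism $f$ factors through some $f':X'\to B$. For some $a>0$ we have $L^a=\pi^*L'$, where $L'$ is nef and $L'+aX'_b$ is ample.

By Gabber's lemma (see \cite{BB}), the images of the iterated Frobenius traces $F^e_*\pi_*\omega_X\to\pi_*\omega_X$ stabilize to a subsheaf $G$. It has rank one, and $F_*G\to G$ is surjective. Consider the vector bundles
$$E_m=f'_*(G\otimes L'^m)\subset f_*L^{am-1}.$$
Relative Serre vanishing for the kernel of $F_*G\to G$ shows that $F_*E_{pm}\to E_m$ is surjective for all large $m$. Fix a large $m$, such that also $E_m$ has rank $\ge2$. We bound the slopes of $E_m$ from both sides.

\smallskip

\emph{Upper bound.} Let $\tau:B'\to B$ be a finite morphism of smooth curves. We claim that $\tau^*E_m$ has no line subbundle $P$ of positive degree. Since $B$ is a curve over a perfect field, the generic fibre of $f$ is geometrically integral. So $X\times_BB'$ is integral. By flat base change, $P$ would give a nonzero section of $L^{am-1}\otimes P^{-1}$ on this variety. Its zero divisor would have intersection number $-\deg P\cdot(L^2\cdot X_b)<0$ with $L^2$, which is impossible.

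\smallskip

\emph{Lower bound.} By (E) there is $j$ such that $H^1(X',G\otimes L'^n\otimes f'^*P)=0$ whenever $n\ge j$ and $\deg P\ge aj$. Then $H^1(B,E_n\otimes P)=0$ as well. Hence, for a fixed line bundle $P_0$ of degree $aj+1$, the bundles $E_n\otimes P_0$ are globally generated for all $n\ge j$.

Let $Q\neq 0$ be a quotient bundle of $E_m$, and let $q=p^e$ be large. By duality for $F^e$, the surjection $F^e_*E_{qm}\to Q$ corresponds to a nonzero map $E_{qm}\to F^{e*}Q\otimes\omega_B^{1-q}$. Therefore
$$\mu_{\max}(F^{e*}Q)\ge(q-1)(2g-2)-\deg P_0 .$$

\smallskip

For $Q=E_m$ the two bounds force $g=1$. Semistable bundles on an elliptic curve are strongly semistable, so $\mu_{\max}(F^{e*}Q)=q\,\mu_{\max}(Q)$. Letting $q\to\infty$, we find that $\mu_{\max}(Q)\ge0$ for every quotient $Q$. Together with the upper bound, this shows that $E_m$ is strongly semistable of degree $0$.

By (D), $E_m$ is trivial on a finite cover $B'$ of $B$. So $L^{am-1}$ has two independent sections on $X\times_BB'$, and $\kappa(L)\ge1$.
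\end{proof}

\begin{Lemma}\label{conic}
Let $f:X\to Y$ be a morphism onto a normal projective surface that is not birationally ruled. Assume that $f_*\cO_X=\cO_Y$ and that the general fibre is $\PP^1$. Then $L$ is semiample.
\end{Lemma}

\begin{proof}
Take $B$, $S$, $\tilde S$ and $V$ as in (\ref{slice}), for any very ample system on $Y$. We have $L\cdot\Phi=2$. Lemma \ref{ruled} and (\ref{slice}) give
$$0\le K_{\tilde S/B}\cdot L+\tfrac12L^2\cdot S=-\tfrac12L^2\cdot S-L\cdot V-2K_Y\cdot B .$$
As $Y$ is not birationally ruled, $K_Y\cdot B\ge0$. Hence $L^2\cdot S=0$ and $L\cdot V=0$, and equality holds in Lemma \ref{ruled}. If $\nu(L)=2$, we conclude by Proposition \ref{two}. So let $\nu(L)=1$. We will verify the hypothesis of Theorem \ref{growth}(2).

First, $L|_{\tilde S}$ is semiample of Iitaka dimension one. Indeed, it is pulled back from a nef line bundle of square zero on a $\PP^1$-bundle over $B$. After a finite base change this $\PP^1$-bundle is $\PP(E)$ with $\deg E=0$. Then $E$ is nef, hence strongly semistable, and it becomes trivial on a further cover by (D).

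Let $H$ be very ample on $Y$. The bundle $L+f^*H$ is nef and big, so by (C) it defines a birational morphism $\pi:X\to X'$ onto a normal variety. The morphism $f$ factors through some $f':X'\to Y$. For some $a>0$ we have $L^a=\pi^*L'$, where $L'$ is nef and $N'=L'+af'^*H$ is ample.

Choose $j$ as in (E) for $N'$ and for all cohomology sheaves $\cH^i(\omega^\bullet_{X'})$ of the dualizing complex. Let $B\in|ajH|$ be general, and put $S'=f'^{-1}(B)$. For $m\ge j$ we have $L'^m(S')=N'^j\otimes L'^{m-j}$. So duality gives
$$H^2(X',L'^{-m}(-S'))^\vee\simeq H^0\bigl(X',\cH^{-2}(\omega^\bullet_{X'})\otimes L'^m(S')\bigr).$$
A normal threefold is Cohen--Macaulay outside a finite set, so $\cH^{-2}(\omega^\bullet_{X'})$ has finite length, say $\ell$. It follows that
\begin{equation}\label{restriction}
h^1(X,L^{-am})\ge h^1(X',L'^{-m})\ge h^1(S',L'^{-m})-\ell\quad\text{for }m\ge j.
\end{equation}

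The locus in $X'$ over which $\pi$ is not an isomorphism has dimension $\le1$. As $B$ is general, it meets $S'$ in a finite set. So $S'$ is integral, and $S\to S'$ is an isomorphism outside this finite set.

We claim that $S'$ has only isolated singularities. The generic fibre of $S'\to B$ is smooth, so a curve of singular points would lie in a fibre of $f'$. It would therefore have positive $L'$-degree. It would also be the image of a component of $V$, which contradicts $L\cdot V=0$.

Let $S''$ be the normalization of $S'$. By the claim, the map $H^1(S',L'^{-m})\to H^1(S'',L'^{-m})$ is surjective. Since $\tilde S\to S''$ is birational, $L'|_{S''}$ is semiample of Iitaka dimension one. So $L'^b|_{S''}=\varphi^*P$ for some $b>0$, where $\varphi:S''\to\Gamma$ is a fibration onto a smooth curve and $P$ is ample. The group $H^1(\Gamma,P^{-r})$ embeds in $H^1(S'',L'^{-br})$, and its dimension grows linearly in $r$. By (\ref{restriction}) and Theorem \ref{growth}, $L$ is semiample.
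\end{proof}

\emph{Proof of Theorem \ref{anti}.}
The Picard scheme of $X$ has tangent space $H^1(\cO_X)$ and obstruction space $H^2(\cO_X)$. So its dimension is at least $h^1(\cO_X)-h^2(\cO_X)$. Moreover $h^3(\cO_X)=h^0(L^{-1})=0$. Hence
$$\chi(\cO_X)\ge1-\dim\mathrm{Alb}\,X .$$
By Lemma \ref{chi} we can therefore assume that the Albanese morphism is not constant and that $p\ge5$. Let $f:X\to Y$ be the first map in its Stein factorization.

Since $K_X\cdot A^2<0$, the variety $X$ is uniruled \cite{MM}. The morphism $f$ contracts all rational curves, so $\dim Y\in\{1,2\}$. If $Y$ is a curve, it has positive genus and Lemma \ref{curve} applies. If $Y$ is a surface, it is finite over an abelian variety, so it is not birationally ruled. The general fibre of $f$ is smooth by (F) and rational, so Lemma \ref{conic} applies. \qed

\section{Arbitrary nef line bundles}

\begin{Theorem}\label{all}
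Let $X$ be a smooth projective threefold over $\bar\FF_p$, $p\ge5$. Assume that $-K_X$ is nef and not numerically trivial. Then every nef line bundle on $X$ is semiample.
\end{Theorem}

\begin{proof}
By Theorem \ref{anti}, $L=-K_X$ is semiample. Let $M$ be nef and put $N=M+L$, so that $\nu(N)\ge1$.

If $\nu(N)=3$, then $M$ is semiample by (C). If $\nu(N)=1$, then by (\ref{hodge}) $M$ is numerically a non-negative multiple of $L$, and we use (A).

Let $\nu(N)=2$. Then $0\le N^2\cdot L\le N^3=0$. Proposition \ref{two}, applied to a general pencil in a base point free multiple of $L$, shows that $N$ is semiample. Both $N+K_X=M$ and $N-M=L$ are nef, so $M$ is semiample by Proposition \ref{elliptic}.
\end{proof}

In particular, the examples of \cite{La} have no analogues on these threefolds.

\begin{Corollary}
Let $X$ be as in Theorem \ref{all} and let $M$ be a nef line bundle on $X$.
\begin{enumerate}
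\item If $M$ is strictly nef, then it is ample.
\item The groups $H^i(X,M)$, $i>0$, are killed by a finite surjective morphism to $X$. If $M$ is big, then so are the groups $H^i(X,M^{-1})$, $i<3$.
\end{enumerate}
\end{Corollary}

\begin{proof}
A strictly nef semiample line bundle is ample. For semiample line bundles the second assertion is proved in \cite{Bh}.
\end{proof}

\begin{Remarks}
\begin{enumerate}
\item
Let $K$ be an algebraically closed field that is not algebraic over a finite field. Blow up nine points on a smooth plane cubic over $K$, chosen so that the normal bundle of the strict transform is not torsion. Call the resulting surface $S$. The anticanonical bundle of the rational threefold $S\times\PP^1$ is nef and not semiample. So Theorems \ref{anti} and \ref{all} fail over $K$.

\item
In Theorem \ref{all} one cannot replace nefness of $-K_X$ by bigness. Let $S$ be a surface from \cite[Theorem 6.1]{To}, and let $H$ be a sufficiently ample line bundle on $S$. Then $\PP_S(\cO_S\oplus H)$ has big anticanonical class. The pull back of Totaro's line bundle to this threefold is nef and not semiample.
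\end{enumerate}
\end{Remarks}

\end{document}
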